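\documentclass{article}

\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.15in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{remark}{Remark}[section]

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\p}{{\rm p}}
\newcommand{\z}{\langle z\rangle}
\newcommand{\y}{\langle y\rangle}
\newcommand{\zb}{{\bar z}}
\newcommand{\divop}{\mathop{\rm div}}

\begin{document}

\title{A short proof of the global well-posedness of the\\
2d Euler equation in asymptotic spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Sultan and Topalov showed that spatial asymptotic expansions in powers of $1/z$ and $1/\zb$
persist for all time under the 2d Euler flow, with coefficients that are holomorphic in $t$.
We give a short self-contained proof of their well-posedness theorem, which also requires two
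fewer derivatives. The flow is constructed as a power series in $t$ from a quadratic recursion.
Three bilinear estimates bound the radius of convergence from below in terms of a single
{\em unweighted} norm of the vorticity, whatever the order of the expansion.
\end{abstract}

\section{Introduction}
Our aim is to give a direct proof of the main theorem of Sultan and Topalov \cite{ST} on the
behavior of ideal plane flows at spatial infinity. We regard the velocity as a function
$u:\C\to\C$ and write $u\cdot\nabla:=u\,\partial_z+\bar u\,\partial_\zb$. The Euler equation
then reads
\begin{equation}\label{eq:euler}
\left\{
\begin{array}{l}
u_t+u\cdot\nabla u=-2\p_\zb,\quad\divop u\equiv 2\mathop{\rm Re}u_z=0,\\
u|_{t=0}=u_0,
\end{array}
\right.
\end{equation}
with a real valued pressure $\p$.

Let us recall the spaces of \cite{ST}. Fix $1<p<\infty$ and $\gamma_0$ with
$0<\gamma_0+(2/p)<1$, and put $\z:=(1+|z|^2)^{1/2}$. For an integer $m\ge0$ and $\delta\in\R$,
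the space $W^{m,p}_\delta$ consists of the functions $f:\C\to\C$ with finite norm
$\sum_{|\alpha|\le m}\|\z^{\delta+|\alpha|}\partial^\alpha f\|_{L^p}$. Unweighted Sobolev spaces
are denoted by $H^{m,p}$. Let $\chi$ be a smooth radial function equal to $0$ for $|z|\le1$ and
to $1$ for $|z|\ge2$. For integers $m>2/p$ and $N\ge0$ the {\em asymptotic space}
\begin{equation}\label{eq:Z}
\mathcal Z^{m,p}_N:=\Big\{\chi\sum_{0\le k+l\le N}\frac{a_{kl}}{z^k\zb^l}+f\;\Big|\;
a_{kl}\in\C,\ f\in W^{m,p}_{N+\gamma_0}\Big\}\qquad(k,l\ge0)
\end{equation}
carries the norm $\sum|a_{kl}|+\|f\|_{W^{m,p}_{N+\gamma_0}}$. The numbers $a_{kl}$ are the
{\em asymptotic coefficients}, and $\mathcal Z^{m,p}_{1,N}$ is the subspace where $a_{00}=0$.
We call a solution of the Euler equation on a time interval $I$ {\em admissible} if
\[
u\in C\big(I,\mathcal Z^{m,p}_N\big)\cap C^1\big(I,\mathcal Z^{m-1,p}_N\big)
\quad\text{and}\quad\p(t)\in\mathcal Z^{m+1,p}_{1,N}\ \text{ for all }t\in I.
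\]

\begin{theorem}\label{th:main}
Let $1<p<\infty$, $m>1+(2/p)$, and $N\ge0$. Then:
\begin{itemize}
\item[(i)] For every divergence free $u_0\in\mathcal Z^{m,p}_N$, problem \eqref{eq:euler} has
exactly one admissible solution on $[0,\infty)$.
\item[(ii)] For every $T>0$ the map $u_0\mapsto u$ is continuous from the divergence free fields
in $\mathcal Z^{m,p}_N$ to
$C\big([0,T],\mathcal Z^{m,p}_N\big)\cap C^1\big([0,T],\mathcal Z^{m-1,p}_N\big)$.
\item[(iii)] The asymptotic coefficients $a_{kl}(t)$ of $u(t)$ extend holomorphically to an open
neighborhood of $[0,\infty)$ in $\C$.
\end{itemize}
\end{theorem}

\begin{remark}
For $m>3+(2/p)$ this is \cite[Theorem 1.1]{ST}. The weaker condition $m>1+(2/p)$ is the one
under which $\mathcal Z^{m,p}_N$ embeds in $C^1$.
\end{remark}

Let us describe the argument. Put $\{f,g\}:=f_zg_\zb-f_\zb g_z$. Conservation of area and of
vorticity by the flow $\varphi=z+w$ are the real and the imaginary part of the single equation
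$\{\dot\varphi,\bar\varphi\}=\partial_zu_0$. After inverting $\partial_z$ it becomes
\begin{equation}\label{eq:quadratic}
\dot w+B(\dot w,w)=u_0,\quad w|_{t=0}=0,\qquad B(v,w):=\partial_z^{-1}\{v,\bar w\}.
\end{equation}
This equation is quadratic and contains no compositions, so it can be solved by a power series
in $t$. The map $B$ is bounded with respect to an unweighted norm of the vorticity, it obeys a
tame estimate in $\mathcal Z^{m,p}_0$, and it {\em gains one order of expansion}. The first
property gives a radius of convergence. The other two show that the series converges in
$\mathcal Z^{m,p}_N$ with the same radius. Global existence is then a consequence of the classical
logarithmic estimate.

\medskip

\noindent{\em Related work.}
The proof in \cite{ST} builds on work of McOwen and Topalov \cite{McT2,McT3}. It constructs a
group of asymptotic diffeomorphisms, proves that conjugated Cauchy operators depend analytically
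on the group element, and treats the coefficients through a finite dimensional quotient Lie group.
For global existence it starts from Serfati's global solutions in H\"older spaces and recovers
decay and regularity by successive bootstraps. None of these steps is needed here. In
\cite{McT4} global existence is extended to integer values of $\gamma_0+(2/p)$, which we do not
consider. That paper also proves local well-posedness for $m>1+(2/p)$ in a range of weighted
spaces without asymptotic terms.

Several of our tools are borrowed. The Lagrangian equation above is Cauchy's, in the complex form
used by Abrashkin and Yakubovich \cite{AY}. Time analyticity of trajectories was proved by
Serfati \cite{Serfati} (see also \cite{Shn}). The proof by majorizing the Taylor series is due to
Frisch and Zheligovsky \cite{FZ,ZF}, who trace the plane recursion to Pohle, and the series is
restarted step by step in \cite{PZF}. The a priori bound in Section \ref{sec:global} is the
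classical one (cf.\ \cite{Wol,BKM}), and uniqueness is the usual energy argument.
Lemmas \ref{lem:cauchy} and \ref{lem:pressure} are versions of Theorem 3.2 and Lemma 4.1 in
\cite{ST}; we reprove them, keeping the algebraic ideas of that paper. What we add is the
combination of estimates in Proposition \ref{prop:B}, which makes the time step independent of
the asymptotics, and the short return to Eulerian variables in Lemma \ref{lem:transport}.
Apart from textbook analysis, we quote only the Sobolev and Calder\'on--Zygmund inequalities
stated in the Appendix.

\medskip

\noindent{\em Organization of the paper.}
Section \ref{sec:spaces} deals with products and changes of variables, and
Section \ref{sec:cauchy} with $\partial_z^{-1}$ and $B$. The series is summed in
Section \ref{sec:local}, and Theorem \ref{th:main} is proved in Section \ref{sec:global}.

\section{Asymptotic spaces and area preserving maps}\label{sec:spaces}
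In this section we show that area preserving maps close to the identity act continuously on the
asymptotic spaces. From now on $m>1+(2/p)$ and $N\ge0$ are fixed, and we abbreviate
\[
\sigma:=\gamma_0+(2/p)\in(0,1),\qquad X^r_s:=W^{r,p}_{s-(2/p)},\qquad Z^r_n:=\mathcal Z^{r,p}_n.
\]
The norm of $X^r_s$ is written $\|\cdot\|_{r,s}$ and that of $Z^m_n$ is written $\|\cdot\|_n$.
We put $q:=p$ if $p>2$ and $q:=2p$ otherwise, so that $q>2$. The following standard inequalities
are derived in the Appendix.

\begin{lemma}\label{lem:weighted}
Let $r>2/p$ and $s,s'\in\R$.
\begin{itemize}
\item[(i)] Every $f\in X^r_s$ is continuous, and $|f(z)|\le C\z^{-s}\|f\|_{r,s}$. If $s\ge1$ then
$X^r_s$ embeds in $H^{1,q}(\C)$.
\item[(ii)] $\|fg\|_{j,s+s'}\le C\|f\|_{r,s}\|g\|_{j,s'}$ for $0\le j\le r$.
\item[(iii)] $\|fg\|_{r,s}\le C\big(\|f\|_{L^\infty}\|g\|_{r,s}+\|f\|_{r,s}\|g\|_{L^\infty}\big)$.
\item[(iv)] If $g\in X^0_s$ and $g_z\in X^r_{s+1}$, then $g\in X^{r+1}_s$ and
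$\|g\|_{r+1,s}\le C\big(\|g_z\|_{r,s+1}+\|g\|_{0,s}\big)$.
\end{itemize}
\end{lemma}

Put $\zeta:=\chi/z$. A monomial $\zeta^k\bar\zeta^l$ lies in $X^r_s$ when $k+l>s$, and by the
product rule multiplication by it is bounded from $X^r_s$ to $X^r_{s+k+l}$ for all $s$. It differs
from $\chi/(z^k\zb^l)$ by an element of $C^\infty_c$. Hence, for $r>2/p$,
\begin{equation}\label{eq:splitting}
Z^r_n=\big\{\text{polynomials in $\zeta,\bar\zeta$ of degree at most $n$}\big\}\oplus X^r_{n+\sigma},
\end{equation}
with the same coefficients as in \eqref{eq:Z} and an equivalent norm. It follows from this and
Lemma \ref{lem:weighted}(ii) that $Z^r_n$ is a Banach algebra closed under conjugation, in which
asymptotic parts multiply as truncated polynomials. Moreover, $Z^r_{n+1}$ embeds in $Z^r_n$, and
multiplication by $\zeta$ or by $1-\chi$ is bounded from $Z^r_n$ to $Z^r_{n+1}$. For
$w\in Z^m_0$ the Jacobian matrix $dw$ lies in $X^{m-1}_{1+\sigma}$, so $w$ and $dw$ are
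continuous and bounded.

Since $df\wedge dg=\{f,g\}\,dz\wedge d\zb$, we have
\begin{equation}\label{eq:bracket}
\{\varphi,\bar\varphi\}=\det d\varphi,\qquad\overline{\{f,g\}}=\{\bar g,\bar f\},\qquad
\{f\circ\varphi,g\circ\varphi\}=\big(\{f,g\}\circ\varphi\big)\det d\varphi.
\end{equation}
Measure matrices in the operator norm and consider, with the topology of $Z^m_N$, the set
\[
\D:=\big\{w\in Z^m_N\;\big|\;\|dw\|_{L^\infty}\le1/2,\ \det(I+dw)=1\big\}.
\]
For $w\in\D$ the map $\varphi=z+w$ is an area preserving $C^1$-diffeomorphism of $\C$, by the
contraction principle. Put $T_wf:=f\circ\varphi^{-1}$. This operator commutes with products and
with conjugation, and $T_w\varphi=z$. By \eqref{eq:bracket} it commutes with the bracket as well.
In particular, for $f\in H^{1,p}_{loc}$,
\begin{equation}\label{eq:chain}
\partial_zT_wf=T_w\{f,\bar\varphi\},\qquad\partial_\zb T_wf=T_w\{\varphi,f\}.
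\end{equation}

\begin{lemma}\label{lem:transport}
The map $(w,f)\mapsto T_wf$ is continuous from $\D\times Z^m_N$ to $Z^m_N$. The asymptotic
coefficients of $T_wf$ are polynomials in the real and imaginary parts of those of $w$ and $f$.
\end{lemma}

\begin{proof}[Proof of Lemma \ref{lem:transport}]
Say that $T$ {\em acts} on a space $Y$ if $(w,f)\mapsto T_wf$ is a continuous map $\D\times Y\to Y$.

We first show, by induction on $0\le r\le m$, that $T$ acts on $X^r_s$ for every $s$. As $\varphi$
preserves area and moves points by at most $\|w\|_{L^\infty}$, the operators $T_w$ are bounded on
$X^0_s$, locally uniformly in $w$. The condition on $dw$ gives
$\|\varphi_1^{-1}-\varphi_2^{-1}\|_{L^\infty}\le2\|w_1-w_2\|_{L^\infty}$, so
$T_wf\in X^0_s$ is continuous in $w$ when $f\in C^\infty_c$. Such $f$ are dense, and the case
$r=0$ follows. Let $1\le r\le m$. Since $dw\in X^{m-1}_0$, Lemma \ref{lem:weighted}(ii) shows that
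$\{f,\bar\varphi\}$ and $\{\varphi,f\}$ lie in $X^{r-1}_{s+1}$ and depend continuously on
$(w,f)\in\D\times X^r_s$. The inductive step now follows from \eqref{eq:chain}.

Next we show, by induction on $0\le n\le N$, that $T$ acts on $Z^m_n$ with polynomial dependence
of the coefficients. For $n=0$ this holds because $T_w1=1$. Assume it for some $n<N$. We have
$z\,T_w\zeta=T_w(\varphi\zeta)=T_w(\chi+\zeta w)$. Multiplying by $\zeta$, we obtain
\begin{equation}\label{eq:gain}
T_w\zeta=(1-\chi)\,T_w\zeta+\zeta\,T_w(\chi+\zeta w).
\end{equation}
The inductive hypothesis applies to $\zeta$ and $\chi+\zeta w$, and the factors $1-\chi$ and
$\zeta$ gain one order. Thus $w\mapsto T_w\zeta$ is continuous into $Z^m_{n+1}$, with coefficients
of the required form. For a general element $P(\zeta,\bar\zeta)+g$ of $Z^m_{n+1}$, split as in
\eqref{eq:splitting}, we have
\[
T_w\big(P(\zeta,\bar\zeta)+g\big)=P\big(T_w\zeta,\overline{T_w\zeta}\big)+T_wg.
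\]
The algebra property and the first part of the proof complete the induction.
\end{proof}

\section{The Cauchy operator and the bilinear estimates}\label{sec:cauchy}
Here we invert $\partial_z$ and estimate the map $B$. With $dA$ the area measure, put
\[
Kf(z):=\frac1\pi\int_\C\frac{f(y)}{\zb-\bar y}\,dA(y),\qquad
Sf(z):=-\frac1\pi\,\text{p.v.}\!\int_\C\frac{f(y)}{(\zb-\bar y)^2}\,dA(y).
\]
Let $\widetilde Z^r_n$ be the closed subspace of $Z^r_n$ in which $a_{kl}=0$ for $k\le1$. Since
$\partial_z(\zeta^k\bar\zeta^l)=-k\,\zeta^{k+1}\bar\zeta^l$ for $|z|\ge2$, the operator
$\partial_z$ is bounded from $Z^{r+1}_n$ to $\widetilde Z^r_{n+1}$.

\begin{lemma}\label{lem:cauchy}
For $r>2/p$ and $n\ge0$ the operator $K:\widetilde Z^r_{n+1}\to Z^{r+1}_n$ is bounded, and $Kf$ is
the only continuous solution of $g_z=f$ that vanishes at infinity.
\end{lemma}

\begin{proof}[Proof of Lemma \ref{lem:cauchy}]
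For $0<\theta<1$ we have
\[
\int_\C\frac{dA(y)}{|z-y|\,\y^{1+\theta}}\le C\z^{-\theta}.
\]
Indeed, the integral is bounded for $|z|\le1$, and after replacing $\y$ by $|y|$ it is homogeneous
of degree $-\theta$ in $z$. Take $\theta=\sigma$ and $\theta=1-\sigma$. We see that the kernel
$\z^\sigma\y^{1-\sigma}/|z-y|$ has bounded integrals in each variable with respect to the measure
$d\mu:=\langle\cdot\rangle^{-2}dA$. By Schur's test it defines a bounded operator on $L^p(\mu)$.
Since $\|f\|_{0,s}=\|\z^sf\|_{L^p(\mu)}$, it follows that $K:X^0_{1+\sigma}\to X^0_\sigma$ is
bounded. By density, $\partial_zKf=f$. Lemma \ref{lem:weighted}(iv) then shows that
$K:X^r_{1+\sigma}\to X^{r+1}_\sigma$ is bounded. As
$\widetilde Z^r_{n+1}\subseteq X^r_{1+\sigma}$, the last assertion of the lemma follows from
Liouville's theorem.

Now let $f\in X^r_{n+1+\sigma}$. The identity
$\zb^n-\bar y^n=(\zb-\bar y)\sum_{l=1}^n\zb^{n-l}\bar y^{l-1}$ gives
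\begin{equation}\label{eq:moments}
Kf=\sum_{l=1}^n\frac{\chi}{\pi\zb^l}\int_\C\bar y^{l-1}f\,dA
+\frac{\chi}{\zb^n}\,K(\zb^nf)+(1-\chi)Kf.
\end{equation}
The integrals are bounded functionals of $f$ by Lemma \ref{lem:weighted}(i). The last two terms
are bounded in $X^{r+1}_{n+\sigma}$ by the first part of the proof, applied to $\zb^nf$ and to $f$.

It remains to treat the finitely many monomials $f=\zeta^k\bar\zeta^l$ with $k\ge2$. Put
$g:=\zeta^{k-1}\bar\zeta^l/(1-k)$. Then $f-g_z\in C^\infty_c$, and by uniqueness
$Kf=g+K(f-g_z)\in Z^{r+1}_n$.
\end{proof}

The time of existence will be governed by the seminorm
\[
[v]:=\|v_z\|_{H^{1,q}(\C)},
\]
which is continuous on $Z^m_0$ by Lemma \ref{lem:weighted}(i). For divergence free $v$, the
function $v_z$ is $i/2$ times the vorticity. For any $v\in Z^m_0$, Lemma \ref{lem:cauchy} gives
$v=v(\infty)+Kv_z$. By (A2) in the Appendix and the density of $C^\infty_c$ in
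$X^{m-1}_{1+\sigma}$, we get
\begin{equation}\label{eq:CZ}
v_\zb=Sv_z,\qquad\|dv\|_{L^\infty}+\|dv\|_{H^{1,q}}\le C[v].
\end{equation}

\begin{proposition}\label{prop:B}
The $\R$-bilinear map $B(v,w):=K\{v,\bar w\}$ sends $Z^m_n\times Z^m_n$ to $Z^m_{n+1}$ for every
$n\ge0$, and
\begin{align}
[B(v,w)]&\le C_*[v][w],\label{eq:B1}\\
\|B(v,w)\|_0&\le C_*\big([v]\,\|w\|_0+\|v\|_0\,[w]\big),\label{eq:B2}\\
\|B(v,w)\|_{n+1}&\le C_n\|v\|_n\|w\|_n.\label{eq:B3}
\end{align}
Here $C_*$ does not depend on $n$, and we choose it so that also $\|dv\|_{L^\infty}\le C_*[v]$.
\end{proposition}

\begin{proof}[Proof of Proposition \ref{prop:B}]
We have $[B(v,w)]=\|\{v,\bar w\}\|_{H^{1,q}}$, and $H^{1,q}(\C)$ is an algebra, so \eqref{eq:B1}
follows from \eqref{eq:CZ}. By Lemma \ref{lem:cauchy},
$\|B(v,w)\|_0\le C\|\{v,\bar w\}\|_{m-1,1+\sigma}$, so \eqref{eq:B2} follows from
Lemma \ref{lem:weighted}(iii) and \eqref{eq:CZ}.

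To prove \eqref{eq:B3}, note that
$\{v,\bar w\}=\partial_zv\,\overline{\partial_zw}-\partial_z\bar w\,\overline{\partial_z\bar v}$.
Each of these two products has the form $(\zeta^2P+f)\overline{(\zeta^2Q+g)}$, where $P,Q$ are
polynomials in $\zeta,\bar\zeta$ and $f,g\in X^{m-1}_{n+1+\sigma}$. The mixed terms lie in
$X^{m-1}_{n+3+\sigma}$, and $f\bar g\in X^{m-1}_{2n+2+2\sigma}$. Hence
\begin{equation}\label{eq:structure}
\{v,\bar w\}\in\zeta^2\bar\zeta^2\,\C[\zeta,\bar\zeta]+X^{m-1}_{n+2+\sigma}
\subseteq\widetilde Z^{m-1}_{n+2},
\end{equation}
with norm at most $C\|v\|_n\|w\|_n$. Now apply Lemma \ref{lem:cauchy}.
\end{proof}

The same computation provides the pressure.

\begin{lemma}\label{lem:pressure}
For every $u\in Z^m_N$ there is a real valued $\p\in\mathcal Z^{m+1,p}_{1,N}$ with
$2\p_\zb=B(u,u)$.
\end{lemma}

\begin{proof}[Proof of Lemma \ref{lem:pressure}]
Let $b_{kl}$ be the asymptotic coefficients of $F:=B(u,u)\in Z^m_{N+1}$. We claim that $b_{kl}=0$
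for $l\le1$. For $k\ge1$ this follows from \eqref{eq:structure}, because $-kb_{kl}$ is the
coefficient of $\zeta^{k+1}\bar\zeta^l$ in $F_z=\{u,\bar u\}$. Also $b_{00}=F(\infty)=0$. Finally,
$\{u,\bar u\}\in X^{m-1}_{2+\sigma}$, so \eqref{eq:moments} with $n=1$ gives
$\pi b_{01}=\int_\C\{u,\bar u\}\,dA$. This integral vanishes, since
\[
\int_{|z|<R}du\wedge d\bar u=\oint_{|z|=R}u\,d\bar u=O(R^{-\sigma}).
\]
The claim says that $\bar F\in\widetilde Z^m_{N+1}$. Therefore
$\p:=\frac12\overline{K\bar F}$ lies in $\mathcal Z^{m+1,p}_{1,N}$, and $2\p_\zb=F$. As
$\Delta\p=2\{u,\bar u\}$ is real, the imaginary part of $\p$ is harmonic. It vanishes at infinity,
and hence everywhere.
\end{proof}

\section{Local existence and uniqueness}\label{sec:local}
In this section we solve \eqref{eq:quadratic} and return to Eulerian variables. Note that
$E(u):=-u\cdot\nabla u-B(u,u)$ defines a continuous map $Z^m_N\to Z^{m-1}_N$.

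\begin{proposition}\label{prop:local}
Let $M>0$ and $\tau:=1/(8C_*M)$. For every divergence free $u_0\in Z^m_N$ with $[u_0]\le M$,
problem \eqref{eq:euler} has an admissible solution on $(-\tau,\tau)$ with the following properties.
\begin{itemize}
\item[(i)] The map $(t,u_0)\mapsto u(t)\in Z^m_N$ is continuous, and $u_t=E(u)$.
\item[(ii)] The asymptotic coefficients of $u(t)$ extend holomorphically to the disk $|t|<\tau$.
\item[(iii)] The flow $\varphi(t)$ of $u$ consists of area preserving $C^1$-diffeomorphisms, and
$u_z(t)=(\partial_zu_0)\circ\varphi(t)^{-1}$.
\end{itemize}
\end{proposition}

\begin{proof}[Proof of Proposition \ref{prop:local}]
The series $w(t)=\sum_{j\ge1}w_jt^j$, with $t$ real, solves \eqref{eq:quadratic} formally if
\begin{equation}\label{eq:recursion}
w_1=u_0,\qquad w_j=-\sum_{k=1}^{j-1}\frac kj\,B(w_k,w_{j-k}),\quad j\ge2.
\end{equation}
Each $w_j\in Z^m_N$ is a continuous function of $u_0$. For $J\ge0$ and $0\le n\le N$ put
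\[
\alpha_J:=\sum_{1\le j\le J}[w_j]\,\tau^j,\qquad\beta_{n,J}:=\sum_{1\le j\le J}\|w_j\|_n\,\tau^j.
\]
The three estimates of Proposition \ref{prop:B} give, respectively,
\begin{align*}
\alpha_{J+1}&\le\tau M+C_*\alpha_J^2,\\
\beta_{0,J+1}&\le\tau\|u_0\|_0+2C_*\alpha_J\beta_{0,J},\\
\beta_{n+1,J+1}&\le\tau\|u_0\|_{n+1}+C_n\beta_{n,J}^2\qquad(n<N).
\end{align*}
By induction on $J$, the first line yields $\alpha_J\le1/(4C_*)$, and then the second yields
$\beta_{0,J}\le2\tau\|u_0\|_0$. Using the third line $N$ times, we bound $\sup_J\beta_{N,J}$ in
terms of $\tau\|u_0\|_N$. Thus the series and its $t$-derivatives converge absolutely in $Z^m_N$
for $|t|<\tau$, locally uniformly in $(t,u_0)$. The sum solves \eqref{eq:quadratic}, both $w$ and
$\dot w$ are continuous in $(t,u_0)$, and $\|dw(t)\|_{L^\infty}\le C_*\sup_J\alpha_J\le1/4$.

Put $\varphi:=z+w$. Applying $\partial_z$ to \eqref{eq:quadratic}, we get
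\begin{equation}\label{eq:invariant}
\{\dot\varphi,\bar\varphi\}=\partial_zu_0.
\end{equation}
By \eqref{eq:bracket},
$\partial_t\det d\varphi=2\mathop{\rm Re}\{\dot\varphi,\bar\varphi\}=\divop u_0=0$. Hence
$w(t)\in\D$, and we may define $u:=T_w\dot w$, so that $\varphi$ is the flow of $u$.
Lemma \ref{lem:transport} gives the continuity in (i). It also gives (ii), because the real and
imaginary parts of the coefficients of $w$ and $\dot w$ are power series converging for $|t|<\tau$.
By \eqref{eq:chain} and \eqref{eq:invariant}, $u_z=T_w\partial_zu_0$. This proves (iii) and shows
that $\divop u=0$.

It remains to verify the equation. The functions $\dot w$ and $\varphi^{-1}$, and hence $u$, are
$C^1$ in $(t,z)$. Differentiating $\dot w=u\circ\varphi$ in $t$, we find
$u_t+u\cdot\nabla u=T_w\ddot w$. The right side vanishes at infinity, because $w_j(\infty)=0$ for
$j\ge2$. Differentiating \eqref{eq:invariant} in $t$, we find
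\[
\partial_zT_w\ddot w=T_w\{\ddot\varphi,\bar\varphi\}=-T_w\{\dot w,\overline{\dot w}\}=-\{u,\bar u\}.
\]
So $T_w\ddot w=-B(u,u)$ by Lemma \ref{lem:cauchy}, that is, $u_t=E(u)$ pointwise. As $E(u(t))$ is
continuous in $Z^{m-1}_N$, integration in $t$ shows that $u$ is a $C^1$ curve in that space.
Lemma \ref{lem:pressure} supplies the pressure.
\end{proof}

\begin{lemma}\label{lem:unique}
Two admissible solutions on an interval $I$ that agree at one time agree on $I$.
\end{lemma}

\begin{proof}[Proof of Lemma \ref{lem:unique}]
Let $(u,\p)$ and $(u',\p')$ be the solutions, $h:=u-u'$, and $P:=\p-\p'$. Letting $z\to\infty$ in
\eqref{eq:euler}, we see that $a_{00}$ is constant along each solution. Hence
$h\in C^1(I,X^{m-1}_\sigma)$. Fix a finite $\rho>2/\sigma$. Then $h\in C^1(I,L^\rho)$ and
$dh(t)\in L^\rho$, and
\begin{equation}\label{eq:difference}
h_t+u\cdot\nabla h+h\cdot\nabla u'=-2P_\zb.
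\end{equation}
In particular $P_\zb\in L^\rho$. For divergence free $C^1$ fields we have
$\divop(u\cdot\nabla h)=\divop(h\cdot\nabla u)$ as distributions, since in real coordinates both
sides equal $\sum\partial_j\partial_k(u_jh_k)$. Put $G:=h\cdot\nabla(u+u')$. Taking the divergence
of \eqref{eq:difference} and using $\partial_zS=\partial_\zb$, we obtain
\[
-4\,\partial_zP_\zb=\partial_zG+\partial_\zb\bar G=\partial_z(G+S\bar G).
\]
An antiholomorphic function in $L^\rho(\C)$ is zero. Thus $-4P_\zb=G+S\bar G$, and
$\|P_\zb\|_{L^\rho}\le C\|G\|_{L^\rho}$. Now multiply \eqref{eq:difference} by
$|h|^{\rho-2}\bar h$ and integrate the real part. The term $u\cdot\nabla|h|^\rho$ has integral zero,
so
\[
\Big|\frac d{dt}\|h\|_{L^\rho}^\rho\Big|
\le C\big(\|du\|_{L^\infty}+\|du'\|_{L^\infty}\big)\|h\|_{L^\rho}^\rho.
\]
Gronwall's inequality gives $h=0$.
\end{proof}

\section{Global existence}\label{sec:global}
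Since the time step in Proposition \ref{prop:local} depends only on $[u_0]$, it suffices to bound
this seminorm along the solution.

\begin{lemma}\label{lem:apriori}
There is a constant $c\ge1$ such that any solution on $[0,T]$ obtained by finitely many successive
applications of Proposition \ref{prop:local} satisfies
\[
[u(t)]\le c\,[u_0]\exp\big(e^{c[u_0]t}\big),\qquad0\le t\le T.
\]
\end{lemma}

\begin{proof}[Proof of Lemma \ref{lem:apriori}]
Put $\omega:=u_z$ and $\Lambda(t):=\int_0^t\|du(t')\|_{L^\infty}\,dt'$. By
Proposition \ref{prop:local}(iii), the flow $\Phi$ of $u$ preserves area and
$\omega(t)=\omega(0)\circ\Phi(t)^{-1}$. Gronwall's inequality, applied to the distance between two
trajectories, shows that $\Phi(t)^{-1}$ has Lipschitz constant at most $e^{\Lambda(t)}$. Hence
\begin{equation}\label{eq:transported}
\|\omega(t)\|_{L^\infty}+\|\omega(t)\|_{L^q}\le C[u_0],\qquad[u(t)]\le Ce^{\Lambda(t)}[u_0].
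\end{equation}
Let $\theta:=1-(2/q)$ and $0<\varepsilon\le1$. Split the integral defining $S\omega(z)$ at
$|z-y|=\varepsilon$ and at $|z-y|=1$. In the inner part we use that the kernel has mean zero on
circles and that $\omega$ is $\theta$-H\"older with constant $C[u]$. In the outer part we use
H\"older's inequality. This gives
\[
\|S\omega\|_{L^\infty}\le C\Big(\varepsilon^\theta[u]
+\|\omega\|_{L^\infty}\log\frac1\varepsilon+\|\omega\|_{L^q}\Big).
\]
Choose $\varepsilon:=e^{-\Lambda/\theta}$. Since $u_\zb=S\omega$, we obtain from
\eqref{eq:transported} that $\dot\Lambda\le C[u_0](1+\Lambda)$. Therefore
$1+\Lambda(t)\le e^{C[u_0]t}$, and the lemma follows from \eqref{eq:transported}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:main}]
Fix $T,R>0$ and put $M:=cR\exp(e^{cRT})$ and $\tau:=1/(8C_*M)$. Let $u_0$ be divergence free with
$[u_0]<R$. Apply Proposition \ref{prop:local} successively at the times $j\tau/2\le T$,
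$j=0,1,\dots$ This is legitimate, because Lemma \ref{lem:apriori}, applied to the part already
constructed, gives $[u(j\tau/2)]\le M$. Each piece satisfies $u_t=E(u)$, so the pieces join to an
admissible solution on $[0,T]$. As $T$ and $R$ are arbitrary, this and Lemma \ref{lem:unique}
prove (i).

The steps are the same for all $u_0$ in the relatively open set $[u_0]<R$. By
Proposition \ref{prop:local}(i), the pair $(u(t),u_t(t))\in Z^m_N\times Z^{m-1}_N$ is therefore
continuous in $(t,u_0)$. Since $[0,T]$ is compact, this proves (ii).

Finally, let $t_0\ge0$. By Lemma \ref{lem:unique}, $u(t_0+\cdot)$ coincides near zero with the
solution given by Proposition \ref{prop:local} for the initial data $u(t_0)$. Hence the $a_{kl}$
extend holomorphically to a disk centered at $t_0$. If two such disks meet, their intersection is
convex and contains a subinterval of $[0,\infty)$, so the extensions agree on it. This proves (iii).
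\end{proof}

\appendix
\section{Appendix: Classical inequalities}
We state the results quoted in the text and deduce Lemma \ref{lem:weighted}. Let $\Omega$ be an
open disk or annulus, let $r>2/p$ be an integer, and let $q$ be as in Section \ref{sec:spaces}.

\begin{itemize}
\item[(A1)] {\em Sobolev and Gagliardo--Nirenberg--Moser inequalities} \cite{AF,Nir}. There are
bounded embeddings $H^{r,p}(\Omega)\subseteq H^{1,q}(\Omega)\subseteq C(\overline\Omega)$, and on
$\Omega$ one has
\begin{align*}
\|fg\|_{H^{j,p}}&\le C\|f\|_{H^{r,p}}\|g\|_{H^{j,p}},\qquad0\le j\le r,\\
\|fg\|_{H^{r,p}}&\le C\big(\|f\|_{L^\infty}\|g\|_{H^{r,p}}+\|f\|_{H^{r,p}}\|g\|_{L^\infty}\big).
\end{align*}
The space $H^{1,q}(\C)$ embeds in the bounded H\"older functions of exponent $1-(2/q)$, and so is
an algebra.

\item[(A2)] {\em The Calder\'on--Zygmund inequality} \cite[Chapter 4]{AIM}, \cite[Chapter II]{Stein}.
For $f\in C^\infty_c$ one has $\partial_zKf=f$ and $\partial_\zb Kf=Sf$. The operator $S$ is bounded
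on $L^\rho(\C)$ for $1<\rho<\infty$. It commutes with derivatives, and so is bounded on every
$H^{j,\rho}(\C)$.

\item[(A3)] {\em Interior regularity.} If $\Omega'$ is an open neighborhood of $\overline\Omega$,
$g\in L^p(\Omega')$, and $g_z\in H^{r,p}(\Omega')$, then $g\in H^{r+1,p}(\Omega)$ and
\[
\|g\|_{H^{r+1,p}(\Omega)}\le C\big(\|g_z\|_{H^{r,p}(\Omega')}+\|g\|_{L^p(\Omega')}\big).
\]
This follows from (A2) by using $(\eta g)_\zb=S(\eta g_z+\eta_zg)$ for $r+1$ nested cut-off
functions $\eta$.
\end{itemize}

\begin{proof}[Proof of Lemma \ref{lem:weighted}]
We use the customary dyadic rescaling (cf.\ \cite{Bartnik,ST}). Let $\Omega_0:=\{|z|<2\}$, let
$\Omega_\nu:=\{1/2<|z|<2\}$ for $\nu\ge1$, and put $f_\nu(z):=f(2^\nu z)$. The sets
$2^\nu\Omega_\nu$ cover $\C$ with bounded overlap, and $\z$ is comparable to $2^\nu$ on
$2^\nu\Omega_\nu$. A change of variables gives, for all $j\ge0$,
\begin{equation}\label{eq:dyadic}
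\|f\|_{j,s}\asymp\Big\|\big(2^{\nu s}\|f_\nu\|_{H^{j,p}(\Omega_\nu)}\big)_{\nu\ge0}\Big\|_{\ell^p}.
\end{equation}
The same holds for the larger sets $\Omega_0':=\{|z|<3\}$ and $\Omega'_\nu:=\{1/3<|z|<3\}$.
Apply (A1) on each $\Omega_\nu$ and use $\ell^p\subseteq\ell^\infty$. This gives the pointwise
bound in (i), as well as (ii) and (iii). Next, (A1), the inclusion $\ell^p\subseteq\ell^q$, and
\eqref{eq:dyadic} with $q$ in place of $p$ show that $X^r_s$ embeds in $W^{1,q}_{s-(2/q)}$. For
$s\ge1$ the latter space embeds in $H^{1,q}(\C)$, which completes (i). For (iv), apply (A3) to
$g_\nu$ on $\Omega_\nu\subset\Omega_\nu'$, note that $\partial_z(g_\nu)=2^\nu(g_z)_\nu$, and use
\eqref{eq:dyadic}.
\end{proof}

\end{document}
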